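\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand\zz{\mathbb Z}
\newcommand\rr{\mathbb R}
\newcommand\cc{\mathbb C}
\newcommand\pp{\mathbb P}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman spaces of semialgebraic domains]%
{The dimension of the Bergman space of semialgebraic pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain described by finitely many
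real polynomial inequalities. We show that the dimension of its Bergman space is $0$ or
$\infty$. It is $0$ exactly when $\Omega$ is swept out by algebraic varieties of
geometric genus zero.
\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega\subset\cc^n$ we write $L^2_h(\Omega)$ for the Bergman space, which
consists of the holomorphic functions in $L^2(\Omega)$.

We study the following question: \textit{for which pseudoconvex domains is
$\dim L^2_h(\Omega)$ either $0$ or $\infty$, and what decides between the two values?}

J.~Wiegerinck \cite{wie} proved this dichotomy for plane domains and showed that it fails
for some non-pseudoconvex domains in $\cc^2$. It holds for pseudoconvex Reinhardt domains
(cf.~\cite{zwo}), for pseudoconvex Hartogs domains over $\cc$ (P.~Jucha \cite{juc}), and
for pseudoconvex balanced domains in $\cc^2$ (P.~Pflug and W.~Zwonek \cite{pz}).
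Sufficient conditions for infinite dimension are known for Hartogs domains with higher
dimensional bases (cf.~\cite{bou}). For general pseudoconvex domains one local
plurisubharmonic peak point is sufficient (cf.~\cite{ghh}).

Recently Y.~Yuan \cite{yua} found, for every $n\ge2$, pseudoconvex domains in $\cc^n$
whose Bergman spaces have finite positive dimension. His construction is transcendental.
We prove that no such example can be described by polynomials.

We consider \emph{semialgebraic} domains, i.e.\ domains obtained by finitely many unions
and intersections from sets $\{P>0\}$, where $P$ is a real polynomial on
$\cc^n=\rr^{2n}$. Neither symmetry nor regularity of the boundary is assumed. An
irreducible algebraic variety $W\subset\cc^n$ is \emph{almost contained} in $\Omega$ if
$W\setminus\Omega$ lies in a proper algebraic subset of $W$. Its \emph{geometric genus}
$p_g(W)$ is the dimension of the space of holomorphic forms of top degree on a smooth
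projective model of $W$. A point has $p_g=1$.

Our main result, Theorem~\ref{thm:main}, answers the question for all semialgebraic
pseudoconvex domains, in every dimension. \textit{If almost every point of $\Omega$ lies
on a variety with $p_g=0$ that is almost contained in $\Omega$, then
$L^2_h(\Omega)=\{0\}$. In all other cases $\dim L^2_h(\Omega)=\infty$.} In particular, the
dichotomy expected in \cite{juc} for Hartogs domains holds over bases of any dimension
when the data are semialgebraic (Corollary~\ref{cor:hartogs}).

This rests on a structure theorem (Theorem~\ref{thm:structure}). Up to a hypersurface,
$\Omega$ is a family of projective manifolds, and the base is either a point or carries a
bounded plurisubharmonic function that is somewhere strictly plurisubharmonic. The fibers
are found in the boundary, as the characteristic leaves of its normal bundle, and are then
pushed into $\Omega$.

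Several ideas are adapted from earlier work. The discs in Lemma~\ref{lem:cusp} are those
of Bishop \cite{bis}. Proposition~\ref{prop:L2} is a fibered form of the argument in
\cite{ghh}. The polarization in Lemma~\ref{lem:alg} is as in \cite{df}.
Lemma~\ref{lem:noend} is suggested by the involutivity of microsupports \cite{ks}, and
Lemma~\ref{lem:straight} by the treatment of parabolic leaves in \cite{bur}. For
fibrations of pseudoconvex domains in homogeneous manifolds see \cite{hir}.

\medskip

The words \emph{algebraic}, \emph{Zariski} and \emph{hypersurface} refer to complex
algebraic geometry unless preceded by ``real''. \emph{Nash} means real analytic and
semialgebraic. A real submanifold $E\subset\cc^n$ is \emph{generic} if $TE+iTE=\cc^n$, and
$T^cE:=TE\cap iTE$. The \emph{complex rank} of a map from a real manifold to a complex one
is the dimension of the complex span of the image of its differential. We use the
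following standard facts (see \cite{bcr}, and \cite{paw} for (S3)).

\begin{enumerate}
\item[(S1)] A semialgebraic map is Nash on each stratum of a finite partition into
connected Nash manifolds. Points can be chosen semialgebraically from a semialgebraic
family of nonempty sets. A meager semialgebraic subset of a Nash manifold is nowhere
dense.

\item[(S2)] (Hardt) A continuous semialgebraic map is topologically trivial over each
member of a finite semialgebraic partition of the target. In particular, for
$p\in\partial\Omega$ and small $r$ the set $\Omega\cap B(p,r)$ has finitely many
components, and they stay nonempty and connected as $r$ decreases. We call them, or their
germs, the \emph{local components} at $p$. Lying in the same component of
$\Omega\cap B(p,r)$ is a semialgebraic relation, with $(p,r)$ as parameters. Hence the
sets defined below by means of local components are semialgebraic.

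\item[(S3)] (Puiseux) Let $V\subset\rr^d$ be open and let $f$ be bounded and semialgebraic
on $V\times(0,1)$. After passing to a nonempty open subset of $V$, the function
$f(x,\tau^q)$ extends analytically across $\tau=0$ for some integer $q\ge1$. If $f>0$, we
may assume that $f=\tau^Nf_1(x,\tau^{1/q})$ with $f_1$ analytic and $f_1(x,0)>0$.

\item[(S4)] The Zariski closure of the image of a connected Nash manifold under a Nash map
is irreducible, and its dimension is the maximal complex rank of the map. Consequently, a
semialgebraic subset of $\cc^n$ lying in no hypersurface contains the image of an open
subset of $\rr^n$ under a semialgebraic local biholomorphism.
\end{enumerate}

By Liouville's theorem we mean that bounded plurisubharmonic functions on a connected
quasi-projective manifold are constant.

\section{Singularities of the boundary}

In this section $\Omega\subsetneq\cc^n$ is a semialgebraic pseudoconvex open set and
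$\delta:=\dist(\cdot,\partial\Omega)$. We show that away from a hypersurface the
singularities of $\partial\Omega$ are no worse than those of convex sets.

\subsection{Local components}

Let $R$ be an open dense semialgebraic subset of $\Omega$ on which $\delta$ is Nash. On
$R$ put $\nu:=\nabla\delta$ and let $A$ be the real Hessian of $\delta$. Then $|\nu|=1$,
so $A\nu=0$. Since $-\log\delta$ is plurisubharmonic,
\begin{equation}\label{eq:oka}
A(v,v)+A(iv,iv)\le\big(\langle\nu,v\rangle^2+\langle\nu,iv\rangle^2\big)/\delta,
\qquad v\in\cc^n,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the real scalar product.

\begin{lemma}\label{lem:hess}
The points of $\partial\Omega$ near which $A$ is not bounded from above lie in a
hypersurface.
\end{lemma}

\begin{proof}
Otherwise, by (S4), they include $e(V)$, where $V\subset\rr^n$ is open, $e$ is Nash, and
the vectors $\partial e/\partial x_j$ form a complex basis. Choose semialgebraically
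$z(x,\tau)\in R$ such that $|z(x,\tau)-e(x)|<\tau$ and $A$ has an eigenvalue greater than
$1/\tau$ at $z(x,\tau)$. Apply (S3) to $z$, $\nu\circ z$ and $\delta\circ z$, fix $x$, and
put $v_j:=\partial z/\partial x_j$. As $\tau\to0$ we get
\[
v_j\to\frac{\partial e}{\partial x_j},\qquad
Av_j=\frac{\partial(\nu\circ z)}{\partial x_j}=O(1),\qquad
\langle\nu,v_j\rangle=\frac{\partial(\delta\circ z)}{\partial x_j}=O(\delta).
\]
A unit vector $w\perp\nu$ can be written as $v+iv'$, where $v,v'$ are real combinations of
the $v_j$ with bounded coefficients. Then
$\langle\nu,iv'\rangle=-\langle\nu,v\rangle=O(\delta)$, and (\ref{eq:oka}) applied to $v'$
gives $A(iv',iv')\le C$. Hence
\[
A(w,w)=A(v,v)+2A(v,iv')+A(iv',iv')\le C'.
\]
Since $A\nu=0$, this contradicts the choice of $z(x,\tau)$.
\end{proof}

A local component at $p$ is called \emph{thin} if $\delta(z)=o(|z-p|)$ as $z\to p$ in it.

\begin{lemma}\label{lem:cusp}
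The points of $\partial\Omega$ which have a thin local component lie in a hypersurface.
\end{lemma}

\begin{proof}
Suppose not. Intersecting $\Omega$ with a ball and using (S4), we may assume that all
points of a ball $V\subset\rr^n$ are such points. Apply (S2) to the map
$x+is\mapsto(x,|s|)$ on $\Omega$. After shrinking $V$ it is trivial over $V\times(0,\eta)$
for some $\eta>0$. So the finitely many components of
$\Omega\cap\{x\in V,\ |s|<\eta\}$ represent the local components at each point of $V$.
After shrinking again, one of them, say $W$, is thin at every point of $V$. It is
pseudoconvex. Put
\[
W_x:=\{s:\,x+is\in W\},\qquad
d(x,\tau):=\max_{|s|\le\tau}\dist(s,\rr^n\setminus W_x)\in(0,\tau],
\]
and choose semialgebraically a point $s=\gamma(x,\tau)$ where the maximum is attained.
Apply (S3) to $\gamma/\tau$ and $d$. For $x$ in a closed ball with center $x_0$ and for
small $\tau$ we obtain
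\begin{gather*}
d(x,\tau)=\tau^N(a(x)+o(1)),\\
|\partial_x\gamma|\le C\tau,\qquad|\partial_xd|\le C\tau^N,\qquad
|\partial_\tau\gamma|+|\partial_\tau d|\le C,
\end{gather*}
with $a>0$ continuous and $N\ge1$. If $N=1$, then $W$ contains a ball of radius $c\tau$
about $x_0+i\gamma(x_0,\tau)$, contrary to thinness. Thus $N>1$, and therefore
\[
\mu:=\frac1{2\pi}\int_0^{2\pi}(1+\tfrac12\cos\theta)^N\,d\theta>1.
\]
Fix $\vartheta<1$ with $\vartheta\mu>1$.

We now attach discs. Let $\mathcal T$ be the conjugate function operator on the circle,
normalized so that its values have mean zero. For small $\epsilon>0$, for
$\kappa\in[0,\frac12]$, and for $e\in\rr^n$ with $|e|\le\vartheta$, put
$\tau(\theta):=\epsilon(1+\kappa\cos\theta)$ and consider the equation
\begin{equation}\label{eq:bishop}
x=x_0-\mathcal Ts,\qquad s:=\gamma(x,\tau)+d(x,\tau)e,
\end{equation}
for $x=x(\theta)$. Here $\gamma$ and $d$ are extended to all $x$ by the nearest point
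projection onto the closed ball. The right hand side is a contraction in $L^2$ with
constant $O(\epsilon)$, so there is a unique solution. Comparing it with its rotations
gives $\|x'\|_{L^2}=O(\epsilon)$. Hence $x$ is continuous, $\sup|x-x_0|=O(\epsilon)$, and
$x$ depends continuously on $(\kappa,e)$ in the uniform norm.

By (\ref{eq:bishop}), $x+is$ is the boundary of an analytic disc, and this boundary lies
in $W$. For $\kappa=0$ the disc is constant. By the continuity principle all these discs
lie in $W$. Take $\kappa=\frac12$. The center of the disc is $x_0+iS(e)$, where $S(e)$ is
the mean of $s$. So $S(e)\in W_{x_0}$. The solutions for $e$ and for $0$ differ by
$O(\epsilon^N)$ in $L^2$, and so, uniformly in $e$,
\[
S(e)=S(0)+\mu a(x_0)\epsilon^Ne+o(\epsilon^N).
\]
By Brouwer's theorem, $W_{x_0}$ contains a ball about $S(0)$ of radius
$(\vartheta\mu a(x_0)-o(1))\epsilon^N$. For small $\epsilon$ this radius exceeds
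$d(x_0,\epsilon)$. But $|S(0)|$ is at most the mean of $\tau$, which is $\epsilon$. This
contradicts the definition of $d$.
\end{proof}

\begin{proposition}\label{prop:local}
There is a hypersurface $H_0$ with the following property. Near any
$p\in\partial\Omega\setminus H_0$, each local component at $p$ is, in suitable real
orthonormal coordinates, the strict epigraph of a function $h$ such that $h+C|\cdot|^2$ is
convex for some $C$.
\end{proposition}

\begin{proof}
Let $H_0$ contain the sets from the two lemmas. The function $\delta^2-|z|^2$ is concave,
so the singular part of the distributional Hessian of $\delta$ on $\Omega$ is nonpositive.
By Lemma~\ref{lem:hess}, $\delta-C|z|^2$ is locally concave on $\Omega\cap B(p,r_0)$ for
some $C$ and $r_0$. On a segment $[z,w]$ in this set we thus have
\[
\delta\ge\min\{\delta(z),\ \delta(w)-C|z-w|^2\}.
\]
Consequently:
\begin{itemize}
\item[$(*)$] if a connected family of segments $[z,w]\subset B(p,r_0)$ satisfies
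$z,w\in\Omega$ and $\delta(w)>C|z-w|^2$, and one of them lies in $\Omega$, then all do.
\end{itemize}

Let $\Omega'$ be a local component at $p$. It is not thin, so for some $c>0$ there are
$a\in\Omega'$ with $r:=2|a-p|$ arbitrarily small and $\delta(a)\ge cr$. By $(*)$, for
small $r$ the connected set $\Omega'\cap B(p,r)$ is starlike with respect to every point
of $B(a,cr/2)$. Hence near $p$ it is the strict epigraph of a Lipschitz function $h$ in
the direction $v:=(a-p)/|a-p|$.

Let $z,w$ be points of the graph close to $p$. The segment $[z+tv,w+tv]$ lies in $\Omega'$
for a fixed small $t$, and $\delta(w+tv)\ge c't$. By $(*)$ we may decrease $t$ to
$C'|z-w|^2$. Thus $h+C''|\cdot|^2$ is midpoint convex for large $C''$, hence convex.
\end{proof}

\subsection{Normals}\label{sec:normals}

By Proposition~\ref{prop:local}, a local component $\Omega'$ at $p\notin H_0$ is, near
$p$, the image of a convex open set under a quadratic diffeomorphism. So it has a nonempty
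open convex tangent cone $\Gamma(\Omega',z)$ at each boundary point $z$ near $p$. Let
$\Lambda(\Omega')\subset\cc^{2n}$ be the set of pairs $(z,\zeta)$ such that $z$ is such a
point, $\zeta\ne0$, and $\Re(\zeta\cdot v)\le0$ for all $v\in\Gamma(\Omega',z)$. Here
$\zeta\cdot v=\sum\zeta_jv_j$. The following properties hold near $p$, because they hold
for convex sets.
\begin{enumerate}
\item[(C1)] If $v\in\Gamma(\Omega',z)$, there is $t_0>0$ such that $z'+tv'\in\Omega'$ for
all $z'\in\overline{\Omega'}$ near $z$, all $v'$ near $v$, and $0<t\le t_0$.
\item[(C2)] $\Re(\zeta\cdot(w-z))\le C|\zeta||w-z|^2$ for $(z,\zeta)\in\Lambda(\Omega')$
and $w\in\overline{\Omega'}$.
\item[(C3)] $\Lambda(\Omega')$ is relatively closed in $\{\zeta\ne0\}$ and is a
topological $2n$--manifold without boundary.
\end{enumerate}

The union $\Lambda$ of all the sets $\Lambda(\Omega')$ is semialgebraic. Partition it into
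finitely many connected Nash manifolds. Enlarge $H_0$ so that it contains the
$z$--projection of every stratum whose projection is not Zariski dense. From now on we
work only over $\cc^n\setminus H_0$.

A \emph{piece} is a connected Nash manifold of dimension $2n$ contained in some
$\Lambda(\Omega')$. Put
\[
\omega:=\sum d\zeta_j\wedge dz_j,\qquad\sigma:=\Im\omega.
\]
By (C2), the form $\Re(\zeta\cdot dz)$ vanishes on every piece $P$. So $P$ is Lagrangian
for the real symplectic form $\Re\omega$. Since $\sigma(v,w)=-\Re\omega(iv,w)$, we get
\begin{equation}\label{eq:ker}
\ker(\sigma|_P)=TP\cap iTP.
\end{equation}

A point of $P$ is \emph{ordinary} if near it the projection $z$ has constant rank and its
image $E$ is generic. By (S4) and the choice of $H_0$, ordinary points form an open dense
subset of $P$. Near such a point $P$ is, by a dimension count, open in the conormal bundle
\[
N^*E=\{(z,\zeta):\,z\in E,\ \Re\zeta|_{T_zE}=0\}.
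\]
We normalize $d^c$ by $2\partial=d+id^c$.

\begin{lemma}\label{lem:levi}
Let $(p,\zeta)$ be an ordinary point of a piece $P\subset\Lambda(\Omega')$. Let $r$ be a
smooth real function with $r|_E=0$ and $2\partial r(p)=\zeta\cdot dz$. Then:
\begin{enumerate}
\item[(a)] $r\le-c\dist(\cdot,E)$ on $\Omega'$ near $p$, for some $c>0$;
\item[(b)] the Levi form of $r$ is positive semidefinite on $T^c_pE$, and $dz$ maps
$\ker(\sigma|_P)$ isomorphically onto its kernel in $T^c_pE$;
\item[(c)] $\sigma(v_1,v_2)\ge0$ whenever $v_1,v_2\in T_{(p,\zeta)}P$ and
$dz(v_2)=i\,dz(v_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in\Omega'$ be near $p$, and let $z$ be the nearest point of $E$. For a fixed
small $\epsilon>0$, the conormal $dr(z)+\epsilon\langle w-z,\cdot\rangle/|w-z|$ is the
real part of an element of $P$. So (C2) gives
$dr(z)(w-z)+\epsilon|w-z|\le C|w-z|^2$, and (a) follows.

(b), (c) Let $s:E\to N^*E$ be the section $2\partial r$. Tangent vectors to $P$ have the
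form $ds(w)+\eta$ with $w\in T_pE$ and $\eta\in N^*_pE$, and
\begin{equation}\label{eq:sigma}
\sigma(ds(w)+\eta,\,ds(w')+\eta')=dd^cr(w,w')+\Im(\eta\cdot w')-\Im(\eta'\cdot w).
\end{equation}
Since $E$ is generic, $\eta\mapsto\Im\eta|_{T_pE}$ is an isomorphism onto the annihilator
of $T^c_pE$. This proves the assertion about kernels. In (c) we have
$w:=dz(v_1)\in T^c_pE$, and (\ref{eq:sigma}) gives $\sigma(v_1,v_2)=dd^cr(w,iw)$. It
remains to show that this number is nonnegative for every $w\in T^c_pE$.

Take a smooth map from a neighborhood of $0\in\cc$ into $E$ of the form
\[
t\mapsto p+tw+at^2+a'\bar t^2+a''|t|^2+O(|t|^3).
\]
Its quadratic part can be changed by any quadratic form with values in $T_pE$. Since $E$
is generic, we may assume that $a'=0$. The boundary of the disc
\[
f_\rho(t):=p+tw+at^2+a''\rho^2,\qquad|t|\le\rho,
\]
is then within $O(\rho^3)$ of $E\subset\partial\Omega'$. Fix $v\in\Gamma(\Omega',p)$. By
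(C1), the disc $f_\rho+\tau v$ has its boundary in $\Omega'$ for $C\rho^3\le\tau\le t_0$,
and it lies in $\Omega'$ for $\tau=t_0$. By the continuity principle,
$f_\rho(0)+C\rho^3v\in\Omega'$, so $r(f_\rho(0))\le C'\rho^3$ by (a). The mean of
$r\circ f_\rho$ over the boundary is $O(\rho^3)$, and it equals
$r(f_\rho(0))+\frac14\rho^2dd^cr(w,iw)+O(\rho^3)$. Letting $\rho\to0$ gives the claim.
\end{proof}

\section{Tools for fibered domains}\label{sec:tools}

In this section $g:X\to T$ is a surjective morphism of connected projective manifolds,
with $\dim X=n$, $\dim T=m\ge1$ and $k:=n-m$. We fix a nonempty Zariski open set
$T^0\subset T$ over which $g$ is a submersion with connected fibers $X_t$, and a set
$X^0\subset g^{-1}(T^0)$ which is the complement of a hypersurface in $X$. The number
$p_g(X_t)$ does not depend on $t\in T^0$.

\subsection{H\"ormander's theorem}

We use it in the following form (see e.g.~\cite{blo}). Let $G\subset\cc^n$ be pseudoconvex
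and $\Phi\in\PSH(G)$. Let $v$ be a smooth $\bar\partial$--closed $(0,1)$--form with
$i\bar v\wedge v\le h\,i\partial\bar\partial\Phi$, where $h\ge0$ is locally bounded. Then
$\bar\partial u=v$ has a solution with $\int_G|u|^2e^{-\Phi}\le\int_Ghe^{-\Phi}$.

\begin{proposition}\label{prop:L2}
Let $U\subset T^0$ be a domain such that $g^{-1}(U)\cap X^0$ is biholomorphic to a
pseudoconvex domain $G\subset\cc^n$. Suppose that a bounded function $\psi\in\PSH(U)$ is
strictly plurisubharmonic on a nonempty open set $U_0$. Then $L^2_h(G)=\{0\}$ if
$p_g(X_t)=0$, and $\dim L^2_h(G)=\infty$ otherwise.
\end{proposition}

\begin{proof}
Square integrable holomorphic $n$--forms extend across hypersurfaces. So $L^2_h(G)$ is the
space of such forms on $g^{-1}(U)$. The canonical bundle of $X$ restricts to that of
$X_t$. Hence, if $p_g(X_t)=0$, every such form vanishes along every fiber.

Let $p_g(X_t)>0$. By Grauert's base change theorem there are a coordinate ball
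$U_1\subset\subset U_0$ and a holomorphic $n$--form $\alpha$ on $g^{-1}(U_1)$ which
vanishes identically along no fiber. Let $f$ be the corresponding function on an open
subset of $G$. Choose distinct points $t_1,\dots,t_J\in U_1\cap g(X^0)$. Choose real
cut-off functions $\chi_j$ with disjoint supports in $U_1$ and $\chi_j=1$ near $t_j$. For
large $M$ the function
\[
\Phi:=M\psi+2m\sum_j\chi_j\log|t-t_j|
\]
is plurisubharmonic and bounded from above on $U$, and
$i\partial\bar\partial\Phi\ge i\partial\bar\partial|t|^2$ on $U_1$.

Apply H\"ormander's theorem with the weight $\Phi\circ g$ to
$v=f\,\bar\partial(\chi_j\circ g)$. We may take $h=C|f|^2$ over the support of $d\chi_j$
and $h=0$ elsewhere. The integral on the right is finite, because $g$ is proper. The
solution $u_j$ belongs to $L^2(G)$. Near the fibers over $t_1,\dots,t_J$ it is
holomorphic, and it vanishes on them because $|t-t_l|^{-2m}$ is not integrable. Thus
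$(\chi_j\circ g)f-u_j\in L^2_h(G)$ equals $f$ over $t_j$ and vanishes over the other
$t_l$. These $J$ functions are linearly independent, and $J$ is arbitrary.
\end{proof}

\subsection{Hartogs' theorem}

The plurisubharmonicity of minus the logarithm of the Hartogs radius lets us pass from
fibers in the boundary to fibers inside a domain.

\begin{proposition}\label{prop:sat}
Let $D\subset X^0$ be a connected Stein open set. Suppose that, in a holomorphic chart of
$T^0$, there are nonempty open sets $V\subset\rr^m$ and
$\Gamma_0\subset\rr^m\setminus\{0\}$ with the following property:
\begin{itemize}
\item[(W)] if $\xi\in X^0$, $g(\xi)\in V$ and $s\in\Gamma_0$, then $D$ contains every
$\xi'$ near $\xi$ such that $\Im g(\xi')=\tau s'$ with $\tau>0$ and $s'$ near $s$.
\end{itemize}
Then $D=g^{-1}(U)\cap X^0$, where $U=g(D)$.
\end{proposition}

\begin{proof}
We may assume that $k\ge1$. Embed $X$ in a projective space by the square of a very ample
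line bundle. Consider the parameters $a=(t,\ell)$, where $t\in T^0$ and $\ell$ is a linear
subspace of codimension $k-1$ transversal to $X_t$. The curves $C_a:=X_t\cap\ell$ are
smooth and connected. By Bertini's theorem, any two points of $X_t$ lie on one of them.
Call $a$ \emph{full} if $C_a\cap X^0\subset D$. It suffices to show that $a$ is full
whenever $C_a$ meets $D$.

\emph{Step 1. A plurisubharmonic function.} Let $\mathcal C\to Q$ be the family of these
curves over a small ball $Q$ of parameters, and let $e$ be a holomorphic section with
values in $X^0$. Let $\Delta\subset\mathcal C$ be the pull-back of the divisor
$X\setminus X^0$. For large $N$ the divisor $Ne(Q)-\Delta$ is nonspecial and base point
free on each curve. So, after shrinking $Q$, there are finitely many holomorphic maps
$q_j:\mathcal C\to\pp^1$ with polar divisor $Ne(Q)$ whose common zero set is the support
of $\Delta$. On $Q':=\{a\in Q:\,e(a)\in D\}$ put
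\[
\mu(a):=\max_j\,\max_{C_a\setminus D}\log|q_j|.
\]
Then $a\in Q'$ is full if and only if $\mu(a)=-\infty$.

The function $\mu$ is plurisubharmonic, the constant $-\infty$ being allowed. Indeed, the
map $(a,q_j):\mathcal C\to Q\times\pp^1$ is finite. Let $G_j$ be the open set of points
all of whose preimages lie in $D$. Take a continuous plurisubharmonic exhaustion of $D$.
Its maximum over the preimages is plurisubharmonic on $G_j$ and tends to $+\infty$ at the
relative boundary. So $G_j$ is locally pseudoconvex. It contains $Q'\times\{\infty\}$, and
Hartogs' theorem in the coordinate $1/q_j$ gives the claim.

\emph{Step 2. An open set of full parameters.} Take $\xi_0\in X^0$ with
$x_0:=g(\xi_0)\in V$, a curve $C_{(x_0,\ell_0)}$ through $\xi_0$, a section $e$ through
$\xi_0$, and $s_0\in\Gamma_0$. Let $(x,s,\ell)$ be near $(x_0,s_0,\ell_0)$, with $x$ and
$s$ real. By (W) at $\xi_0$, the subharmonic function $w\mapsto\mu(x+ws,\ell)$ is defined
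on a fixed half-disc $\{|w|<\epsilon,\ \Im w>0\}$. When $w$ tends to a point of the
diameter, (W) shows that all limit points of the sets $C_a\setminus D$ lie in $\Delta$. So
the function tends to $-\infty$ along the diameter, and hence it is identically $-\infty$.
The parameters obtained in this way fill an open set, and their curves meet $D$.

\emph{Step 3. Propagation.} The pairs $(\xi,\ell)$ with $\xi\in D\cap\ell$ and $\ell$
transversal to $X_{g(\xi)}$ form the complement of a proper analytic subset in a Grassmann
bundle over $D$. So the parameters $a$ with $C_a\cap D\neq\emptyset$ form a connected open
set. Near each of them Step~1 applies with $Q'=Q$. Hence the interior of the set of full
parameters is closed in this connected set. It is nonempty by Step~2.
\end{proof}

\section{Semialgebraic pseudoconvex domains}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\cc^n$ be a semialgebraic pseudoconvex domain. Suppose that almost every
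point of $\Omega$ lies on an irreducible algebraic variety of geometric genus zero which
is almost contained in $\Omega$. Then $L^2_h(\Omega)=\{0\}$. If this condition fails, then
$\dim L^2_h(\Omega)=\infty$.
\end{theorem}

We deduce this from the following description of $\Omega$.

\begin{theorem}\label{thm:structure}
Let $\Omega\subset\cc^n$ be a semialgebraic pseudoconvex domain whose complement lies in
no hypersurface. Then there exist $g:X\to T$, $T^0$ and $X^0$ as in
Section~\ref{sec:tools}, a morphism $\pi:X\to\pp^n$, a hypersurface $H\subset\cc^n$ with
$X^0=\pi^{-1}(\cc^n\setminus H)$, and a domain $U\subset T^0$, such that
\begin{enumerate}
\item[(a)] $\pi$ maps $g^{-1}(U)\cap X^0$ biholomorphically onto $\Omega\setminus H$;
\item[(b)] some bounded continuous function $\psi\in\PSH(U)$ is smooth and strictly
plurisubharmonic on a nonempty open set $U_0$.
\end{enumerate}
\end{theorem}

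\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the complement of $\Omega$ lies in a hypersurface, then $\cc^n$ is almost contained in
$\Omega$, $p_g(\cc^n)=0$, and $L^2_h(\Omega)=L^2_h(\cc^n)=\{0\}$.

Otherwise apply Theorem~\ref{thm:structure} and Proposition~\ref{prop:L2}, noting that
$L^2_h(\Omega)=L^2_h(\Omega\setminus H)$. If $p_g(X_t)=0$, then $L^2_h(\Omega)=\{0\}$, and
the images of the fibers show that the condition holds.

If $p_g(X_t)>0$, then $\dim L^2_h(\Omega)=\infty$, and we must show that the condition
fails. Identify $\Omega\setminus H$ with its preimage in (a). Let $W$ be almost contained
in $\Omega$ and pass through a point of $\Omega\setminus H$ lying over $t\in U_0$. By
Liouville's theorem $\psi\circ g$ is constant on a dense Zariski open part of $W$. Since
$\psi$ is strictly plurisubharmonic near $t$, it follows that $W\setminus H\subset X_t$.

So if the condition held, then by Fubini's theorem a set of positive measure in some $X_t$
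would be covered by subvarieties with $p_g=0$. The subvarieties of $X_t$ fall into
countably many irreducible families with simultaneous resolutions, and $p_g$ is constant
in each family. Hence one family with $p_g=0$ would dominate $X_t$. After cutting down its
base, its total space is generically finite over $X_t$. A nonzero holomorphic form of top
degree on $X_t$ pulls back to one on the total space, and this induces one on the general
member. This is a contradiction.
\end{proof}

We turn to Theorem~\ref{thm:structure} and use the notation of
Section~\ref{sec:normals}. Since $\cc^n\setminus H_0$ is connected and is not contained in
$\Omega$, it meets $\partial\Omega$. So pieces exist. \emph{Let $2m$ be the largest rank
of $\sigma$ on a piece, and put $k:=n-m$.} By Lemma~\ref{lem:levi}(b), $k\le n-1$, so
$m\ge1$. Affine varieties will be parametrized by the Chow points of their projective
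closures.

\begin{lemma}\label{lem:alg}
There are a piece $\Lambda_1$ consisting of ordinary points, a connected Nash manifold $B$
of dimension $2m$ in a Chow variety, and a surjective Nash submersion
$\beta:\Lambda_1\to B$ with the following properties. Each $b\in B$ represents an
irreducible $k$--dimensional variety $Y_b\subset\cc^{2n}$, the fiber $\beta^{-1}(b)$ is a
connected open subset of $Y_b$, and $\sigma|_{\Lambda_1}=\beta^*\sigma_0$ for a real
analytic symplectic form $\sigma_0$ on $B$.
\end{lemma}

\begin{proof}
Choose a piece $\Lambda_1$ of ordinary points on which $\sigma$ has constant rank $2m$.
Its real Zariski closure $\mathcal V$ has dimension $2n$, so we may assume that
$\mathcal V=\Lambda_1$ near $\Lambda_1$. The form $\sigma$ is closed. By (\ref{eq:ker}),
its kernel defines a foliation of $\Lambda_1$ by complex manifolds of dimension $k$.

Let $Y$ be a connected local leaf and $Y'$ its Zariski closure. If a polynomial
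$p(\lambda,\bar\lambda)$ vanishes on $\Lambda_1$, then $p(\lambda,\bar\lambda')=0$ on
$Y\times Y$, and hence on $Y'\times Y'$. So $Y'\subset\mathcal V$. By (\ref{eq:ker}), a
complex variety in $\mathcal V$ through $\lambda\in\Lambda_1$ lies, near $\lambda$, in the
leaf through $\lambda$. Thus $\dim Y'=k$, and $Y'$ is the only irreducible
$k$--dimensional variety in $\mathcal V$ through a point of $Y$.

For each $d$, the set of $\lambda$ for which this variety has degree $d$ is semialgebraic,
and so is the map sending $\lambda$ to its Chow point. By Baire's theorem one of these
sets has interior points. Shrinking $\Lambda_1$, we make the map a Nash submersion with
connected fibers onto a Nash manifold $B$. The closed form $\sigma$ descends along the
leaves of its kernel.
\end{proof}

We next extend $\Lambda_1$ along the varieties $Y_b$. Let $\mathcal B$ be the Zariski
closure of $B$, and let $\mathcal Y\subset\mathcal B\times\cc^{2n}$ be the universal
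family. Let $\mathcal Y^0$ be a nonempty Zariski open subset of $\mathcal Y$ such that
\begin{itemize}
\item $\mathcal Y^0\to\mathcal B$ is a submersion of manifolds with irreducible fibers
$Y^0_b$;
\item $\zeta\ne0$ and $z\notin H_0$ on $\mathcal Y^0$;
\item $z:\mathcal Y^0\to\cc^n$ is a submersion, and it is an immersion on each $Y^0_b$.
\end{itemize}
Such a set exists because $z(\Lambda_1)$ is Zariski dense and, by
Lemma~\ref{lem:levi}(b), $z$ is an immersion on the leaves. Shrink $B$ (and with it
$\Lambda_1$) so that $Y_b^0\ne\emptyset$ and $T_bB$ spans $T_b\mathcal B$ over $\cc$ for
all $b\in B$. Then
\[
L:=\{(b,\lambda):\,b\in B,\ \lambda\in Y^0_b\}
\]
is a connected Nash manifold of dimension $2n$. Denote its projections by $\beta$ and
$\iota$. A dense open part of $\Lambda_1$ is identified with an open subset of $L$. By
analytic continuation, $\iota^*\sigma=\beta^*\sigma_0$ on all of $L$. In particular
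$\ker d\iota$ is tangent to the fibers of $\beta$, so $\iota$ is an immersion.

We say that a local component $\Omega'$ at $z(\lambda)$ is \emph{attached} at
$(b,\lambda)\in L$ if $\iota$ maps a neighborhood of $(b,\lambda)$ into
$\Lambda(\Omega')$. The next lemma, which uses the maximality of $m$, says that a general
leaf cannot end.

\begin{lemma}\label{lem:noend}
After shrinking $B$, the following holds for every $(b,\lambda)\in L$. If a local
component at $z(\lambda)$ is attached at points arbitrarily near $(b,\lambda)$, then it is
attached at $(b,\lambda)$. Consequently, some local component is attached at each point of
$L$.
\end{lemma}

\begin{proof}
The set of $b$ for which the first assertion fails is semialgebraic, so it suffices to
show that it is meager. By a countable covering, we may fix $\Omega'$ and a small
semialgebraic open set $O\subset L$, which we identify with $\iota(O)$. Let $F$ be the
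closure in $O$ of the interior of $O\cap\Lambda(\Omega')$. By (C3),
$F\subset\Lambda(\Omega')$. We must show that $\beta(\partial F)$ is nowhere dense.

The set $\partial F$ separates $O$ near each of its points, so it is the closure of its
strata of dimension $2n-1$. It is therefore enough to show that $\beta$ is nowhere a
submersion on such a stratum $S$. This is clear if $k=0$. Let $k\ge1$, and suppose that
$\beta|_S$ is a submersion, after replacing $S$ by an open subset. We may also assume that
near $S$ the set $F$ is a manifold with boundary $S$.

By (C3), $\Lambda(\Omega')\setminus F$ accumulates at every point of $S$. By (S1) and (S3)
there is an analytic map $f$ on a neighborhood of a point $(s_0,0)$ in $S\times\rr$ such
that
\[
f(s,0)=s,\qquad f(s,\tau)\in\Lambda(\Omega')\setminus F\quad\text{for }\tau>0,
\]
and $f$ is semialgebraic for $\tau>0$. Its generic rank is $2n$. Otherwise the rank would
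be constantly $2n-1$, and the image would lie in $S$. So $f$ maps some open set
diffeomorphically onto a piece. By the maximality of $m$ and by analyticity, $f^*\sigma$
has rank at most $2m$ everywhere.

On $S$ the form $\sigma=\beta^*\sigma_0$ has rank $2m$. Thus $f^*\sigma$ has constant rank
$2m$ near $(s_0,0)$. Its kernel defines a foliation with leaves $\mathfrak l$ of real
dimension $2k$. They meet $\{\tau=0\}$ transversally, along the $(2k-1)$--dimensional
fibers of $\beta|_S$.

By (\ref{eq:ker}), the complex rank of $f$ along the leaves is $k$ on an open set. Hence
it is at most $k$ everywhere. On $\mathfrak l\cap\{\tau=0\}$, which is a real hypersurface
in some $Y^0_b$, the complex rank is $k$. So the holomorphic extension of
$f|_{\mathfrak l}$ has constant rank $k$. Its local image is a $k$--dimensional complex
manifold containing a real hypersurface of $Y^0_b$. Therefore $f(\mathfrak l)\subset Y_b$.

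It follows that $f$ takes values in $O$ near $(s_0,0)$. Then the image of $\{\tau>0\}$
contains an open subset of $O\cap\Lambda(\Omega')$ disjoint from $F$. This contradicts the
definition of $F$.

Finally, the points of $Y^0_b$ with an attached component form a set which is open, closed
(there are finitely many local components at each point), and nonempty. Since $Y^0_b$ is
connected, this set is all of $Y^0_b$.
\end{proof}

Let $Z_b\subset\pp^n$ be the Zariski closure of $z(Y_b)$, and let $c(b)$ be its Chow point.
We have $\dim Z_b=k$. After shrinking $B$, the map $c$ is Nash. Let $T$ be the Zariski
closure of $c(B)$.

\begin{lemma}\label{lem:straight}
$\dim T=m$.
\end{lemma}

\begin{proof}
The union of the $Z_b$ is Zariski dense, so $\dim T\ge m$.

For $(b,\lambda)\in L$, the complex linear extension of $dz$ induces a surjection
\[
T_bB\otimes\cc\longrightarrow\cc^n/dz(T_\lambda Y_b).
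\]
Its kernel $K(b,\lambda)$ has dimension $m$ and depends holomorphically on $\lambda$. The
formula $h(v_1+iv_2):=\sigma_0(v_1,v_2)$ defines a Hermitian form of signature $(m,m)$ on
$T_bB\otimes\cc$. If $v_1+iv_2\in K(b,\lambda)$, then $v_1,v_2$ have lifts to $TL$ with
$dz(v_2)=i\,dz(v_1)$. By Lemma~\ref{lem:noend}, $L$ is locally a piece. So
Lemma~\ref{lem:levi}(c) gives $h\ge0$ on $K(b,\lambda)$ at ordinary points, and by
continuity everywhere.

In coordinates where $h=|w|^2-|w'|^2$, an $m$--plane on which $h\ge0$ is the graph
$w'=Mw$ of a matrix with $\|M\|\le1$. By Liouville's theorem on $Y^0_b$, the plane
$K(b,\lambda)$ does not depend on $\lambda$.

Near a point of $L$ choose linear coordinates $z=(u,y)\in\cc^m\times\cc^k$ in which the
projected leaves are graphs $u=f(b,y)$. Then $K$ is the kernel of the complexification of
$\partial_bf(b,y)$. Extend $f$ and $c$ holomorphically to complex $b$, and fix $y_0$. The
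differential of $b\mapsto(f(b,y),f(b,y_0))$ has complex rank $m$ for real $b$, hence rank
$m$ for complex $b$. So, locally, the function $f(b,\cdot)$ is determined by
$f(b,y_0)\in\cc^m$. For complex $b$ near the base point, the cycle $c(b)$ is still reduced
and irreducible, and it still contains the graph of $f(b,\cdot)$. Thus $c(b)$ is
determined by $f(b,y_0)$ too. Hence $c$ has complex rank at most $m$, and (S4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\emph{Step 1. The fibration.} Let $X\subset T\times\pp^n$ be the component of the
universal family that dominates $T$, with projections $g$ and $\pi$. By
Lemma~\ref{lem:straight}, $\dim X=n$. The map $\pi$ is surjective, hence generically
finite. Resolve the singularities of $T$ and $X$ so that $g$ remains a morphism. Choose
$T^0$ as in Section~\ref{sec:tools}, and so small that each $t\in T^0$ is the Chow point
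of the irreducible variety $\pi(X_t)$.

By (S4) there is an $m$--dimensional Nash submanifold $B_1\subset B$ which $c$ maps
diffeomorphically onto an open subset of $\rr^m$ in a holomorphic chart of $T^0$. For $b$
in the Zariski closure of $B_1$ with $Y^0_b\neq\emptyset$, the sets
$\overline{z(Y^0_b)}\setminus z(Y^0_b)$ have dimension less than $k$. They form a
constructible family with at most $m$ parameters, so their union lies in a hypersurface.

We can therefore choose a hypersurface $H\supset H_0$ such that
$X^0:=\pi^{-1}(\cc^n\setminus H)$ has the following properties.
\begin{itemize}
\item It lies over $T^0$ and is not changed by the resolution, so its points are pairs
$(t,z)$.
\item The map $\pi:X^0\to\cc^n\setminus H$ is a finite unramified covering.
\item For $b\in B_1$, the map $\lambda\mapsto\xi(b,\lambda):=(c(b),z(\lambda))$ sends
$Y^1_b:=Y^0_b\setminus z^{-1}(H)$ onto $X_{c(b)}\cap X^0$.
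\end{itemize}
Near a point of $X^0$ we identify $X$ with $\cc^n$ by $\pi$.

Choose $(b_0,\lambda_0)$ with $b_0\in B_1$ and $\lambda_0\in\beta^{-1}(b_0)\cap Y^1_{b_0}$,
where $\beta^{-1}(b_0)$ is the fiber in $\Lambda_1$. Put $\xi_0:=\xi(b_0,\lambda_0)$, and
let $\Omega_0'$ be the local component at $z(\lambda_0)$ with
$\Lambda_1\subset\Lambda(\Omega_0')$ near $\lambda_0$. Let $D$ be the component of
$\pi^{-1}(\Omega\setminus H)$ which contains $\Omega_0'$ near $\xi_0$. It is a finite
covering of $\Omega\setminus H$, hence Stein.

\emph{Step 2. Tangent cones are constant along the fibers.} Let $b\in B_1$ and
$\lambda\in Y^1_b$, and let $\Omega'$ be attached at $(b,\lambda)$. Take holomorphic
coordinates $(u,y)$ on a small polydisc centered at $\xi(b,\lambda)$, with $u=g-c(b)$.
Since $\Omega'$ is attached, its boundary contains $\rr^m\times\cc^k$ near the origin. So
the open convex cone $\Gamma(\Omega',(0,y))$ is invariant under this subspace. It has the
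form $(\rr^m+i\Gamma_y)\times\cc^k$ for an open convex cone $\Gamma_y\subset\rr^m$.

By (C1), the set $W:=\{(u,y):\,\Im u\in\Gamma_y\}$ consists exactly of the points having a
neighborhood contained in $\{(u,y):\,(\tau u,y)\in\Omega'\}$ for all small $\tau>0$. So $W$
is open and pseudoconvex. It is invariant under real translations of $u$ and has convex
fibers. On such a set, Kiselman's minimum principle \cite{kis} says that the infimum over
$u$ of a plurisubharmonic function independent of $\Re u$ is plurisubharmonic in $y$ or
identically $-\infty$. Apply it to $\langle\eta,\Im u\rangle$ with $\eta\in\rr^m$. The
infimum takes only the values $0$ and $-\infty$, so it is constant. Thus the dual cone of
$\Gamma_y$, and hence $\Gamma_y$ itself, does not depend on $y$.

\emph{Step 3. $D$ is a union of fibers.} By (C1) there is a nonempty open set
$\Gamma_0\subset\rr^m\setminus\{0\}$ contained in the cones $\Gamma_y$ of $\Omega_0'$ at
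all points $\xi(b,\lambda)$ with $b\in B_1$ and $(b,\lambda)$ near $(b_0,\lambda_0)$.

Fix $b\in B_1$ near $b_0$. Consider the points $\lambda\in Y^1_b$ at which some attached
component lies in $D$ near $\xi(b,\lambda)$ and has a cone containing $\Gamma_0$. They form
a nonempty set. It is open by Step~2, and it is closed by Lemma~\ref{lem:noend} and Step~2.
So it is all of the connected manifold $Y^1_b$. By (C1), condition (W) holds on a
neighborhood $V$ of $c(b_0)$ in $\rr^m$. Proposition~\ref{prop:sat} now gives
\[
D=g^{-1}(U)\cap X^0,\qquad U:=g(D).
\]

\emph{Step 4. Proof of {\rm(b)}.} Use the coordinates $(u,y)$ on a small polydisc
$O_1\times O_2$ centered at $\xi_0$. In it $\Omega_0'$ is open and closed in $D$. So it
equals $U'\times O_2$, where $U'$ is open and closed in $U\cap O_1$ and
$0\in\overline{U'}$.

Take $E$ and $r$ as in Lemma~\ref{lem:levi} for the ordinary point $\lambda_0$, and put
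$\rho:=r+M\dist(\cdot,E)^2$. The Levi form of $\dist(\cdot,E)^2$ at the origin is positive
semidefinite with kernel $T^cE$. On $T^cE$ the Levi form of $r$ is positive semidefinite
with kernel $\{du=0\}$. Hence $\rho(u,0)$ is strictly plurisubharmonic near $0$ for large
$M$. By Lemma~\ref{lem:levi}(a), $\rho(u,0)\le0$ on $U'$ near $0$, and $\rho(0,0)=0$.

For small $\epsilon,\eta>0$ define
\[
\psi(u):=\max\{\rho(u,0)-\epsilon|u|^2,\ -\epsilon\eta^2/2\}
\quad\text{on }U'\cap\{|u|<\eta\},
\]
and put $\psi:=-\epsilon\eta^2/2$ on the rest of $U$. This function is bounded, continuous
and plurisubharmonic. It is smooth and strictly plurisubharmonic on the part $U_0$ of $U'$
near $0$.

\emph{Step 5. Proof of {\rm(a)}.} We must show that the covering
$\pi:D\to\Omega\setminus H$ has one sheet. The function
\[
\Psi(z):=\sum_{\xi\in D,\ \pi(\xi)=z}\psi(g(\xi))
\]
is bounded and plurisubharmonic on $\Omega\setminus H$. Let $(t_1,z),(t_2,z)\in D$ with
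$t_1\in U_0$. By Liouville's theorem, $\Psi\circ\pi$ is constant on $X_{t_2}\cap X^0$. So
each local summand of $\Psi$ is pluriharmonic along this fiber. Since $\psi$ is strictly
plurisubharmonic near $t_1$, the branch of $g\circ\pi^{-1}$ with value $t_1$ at $z$ is
constant along it. Thus the irreducible varieties $\pi(X_{t_1})$ and $\pi(X_{t_2})$ share an
open subset. They coincide, and so $t_1=t_2$.
\end{proof}

We now return to Hartogs domains
\[
D_\phi(G):=\{(z,w)\in G\times\cc^N:\,\|w\|<e^{-\phi(z)}\},
\]
where $\|\cdot\|$ is the maximum norm.

\begin{corollary}\label{cor:hartogs}
Let $G\subset\cc^M$ be a semialgebraic pseudoconvex domain, for instance $G=\cc^M$. Let
$\phi,\phi_0\in\PSH(G)$ be such that $e^{\phi_0}$ is semialgebraic and
$\phi_0-C\le\phi\le\phi_0+C$. Then $\dim L^2_h(D_\phi(G))\in\{0,\infty\}$.
\end{corollary}

\begin{proof}
We have $D_{\phi_0+C}\subset D_\phi\subset D_{\phi_0-C}$, and the two outer domains are
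linearly equivalent to $D_{\phi_0}$. Restriction of holomorphic functions is injective, so
all four Bergman spaces have the same dimension. Apply Theorem~\ref{thm:main} to
$D_{\phi_0}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} explains the arithmetic condition in \cite{juc} in the rational
case. Let $M=N=1$ and $\phi=\sum\alpha_j\log|z-a_j|$, a finite sum with positive rational
$\alpha_j$ whose least common denominator is $q$. Then $D_\phi(\cc)=\{|P|<1\}$, where
$P=w^q\prod(z-a_j)^{q\alpha_j}$. A nonzero level curve of $P$ is a cyclic cover of
$\pp^1$. It is branched at the $a_j$ with $\alpha_j\notin\zz$, and at $\infty$ if
$\sum\alpha_j\notin\zz$. Its genus is zero exactly when there are at most two branch
points, and this is exactly when the Bergman space is trivial.
\end{remark}

\begin{remark}
A semialgebraic pseudoconvex domain of finite volume has an infinite dimensional Bergman
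space, because the constants belong to it. Pseudoconvexity is needed here, as an example in
the manner of \cite{wie} shows. On the semialgebraic Reinhardt domain
\[
\{(|z|^2-|w|^2)^2(|z|^2+|w|^2)^3<1\}\subset\cc^2
\]
the monomial $z^aw^b$ is square integrable if and only if
$\int_1^\infty r^{2(a+b)-2}\,dr<\infty$. So its Bergman space consists of the constants.
By \cite{yua}, semialgebraicity cannot be dropped from Theorem~\ref{thm:main} either. In
fact, the theorem shows that none of the domains in \cite{yua} is biholomorphic to a
semialgebraic domain in $\cc^n$.
\end{remark}

\begin{remark}
Two questions are not settled by this paper. The first is the dichotomy for $D_\phi(G)$
with an arbitrary plurisubharmonic $\phi$ and $\dim G\ge2$. The second, posed in
\cite{yua}, is whether a pseudoconvex domain in $\cc^2$ can have a Bergman space of finite
dimension at least two. By Theorem~\ref{thm:main}, an example for either would have to be
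non-semialgebraic.
\end{remark}

\begin{thebibliography}{Gal--Har--Her}

\bibitem[Bis]{bis}
E.~Bishop, \emph{Differentiable manifolds in complex Euclidean space},
Duke Math.\ J.\ 32 (1965), 1--21.

\bibitem[B\l{}o]{blo}
Z.~B\l{}ocki, \emph{Cauchy--Riemann meet Monge--Amp\`ere},
Bull.\ Math.\ Sci.\ 4 (2014), 433--480.

\bibitem[Boc--Cos--Roy]{bcr}
J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bou]{bou}
B.~J.~Boudreaux, \emph{On the dimension of the Bergman space of some Hartogs domains with
higher dimensional bases}, J.\ Geom.\ Anal.\ 31 (2021), 7885--7899.

\bibitem[Bur]{bur}
D.~Burns, \emph{Curvatures of Monge--Amp\`ere foliations and parabolic manifolds},
Ann.\ of Math.\ 115 (1982), 349--373.

\bibitem[Die--For]{df}
K.~Diederich, J.~E.~Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary},
Ann.\ of Math.\ 107 (1978), 371--384.

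\bibitem[Gal--Har--Her]{ghh}
A.-K.~Gallagher, T.~Harz, G.~Herbort, \emph{On the dimension of the Bergman space for some
unbounded domains}, J.\ Geom.\ Anal.\ 27 (2017), 1435--1444.

\bibitem[Hir]{hir}
A.~Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes},
Bull.\ Soc.\ Math.\ France 103 (1975), 191--201.

\bibitem[Juc]{juc}
P.~Jucha, \emph{A remark on the dimension of the Bergman space of some Hartogs domains},
J.\ Geom.\ Anal.\ 22 (2012), 23--37.

\bibitem[Kas--Sch]{ks}
M.~Kashiwara, P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Kis]{kis}
C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions},
Invent.\ Math.\ 49 (1978), 137--148.

\bibitem[Paw]{paw}
W.~Paw\l{}ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique},
Bull.\ Polish Acad.\ Sci.\ Math.\ 32 (1984), 555--560.

\bibitem[Pfl--Zwo]{pz}
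P.~Pflug, W.~Zwonek, \emph{$L^2_h$-functions in unbounded balanced domains},
J.\ Geom.\ Anal.\ 27 (2017), 2118--2130.

\bibitem[Wie]{wie}
J.~Wiegerinck, \emph{Domains with finite dimensional Bergman space},
Math.\ Z.\ 187 (1984), 559--562.

\bibitem[Yua]{yua}
Y.~Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional
Bergman spaces}, arXiv:2610.21749 (2026).

\bibitem[Zwo]{zwo}
W.~Zwonek, \emph{On Bergman completeness of pseudoconvex Reinhardt domains},
Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) 8 (1999), 537--552.

\end{thebibliography}
\end{document}
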